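# Parameter-uniform well-posedness, quasi-optimality and nonsmooth-data error estimates for the Biot–Stokes coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-static Biot–Stokes system in total-pressure form. We show that it defines an isomorphism between space-time spaces, with bounds 1/2 and 6 for all values of the material parameters. We identify the condition under which Galerkin methods are uniformly quasi-optimal and construct elements that satisfy it. Standard elements can violate this condition, but we show that they still converge at the optimal order, with a constant independent of all parameters and of the final time. Finally, we bound the error of BDF methods of orders one to six by the data alone, for arbitrary initial data of finite energy.

## 1. Known results and what is new

Ruiz-Baier, Taffetani, Westermeyer and Yotov [1] proved two main results for the quasi-static Biot–Stokes system.

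* Their Theorem 4.2 gives well-posedness for a body force in $H^1(0,T;L^2)$, an initial pore pressure in $H^1$, and specially constructed remaining initial data.
* Their Theorem 5.2 gives an $O(h^k+\tau)$ error bound for backward Euler. It assumes, among other things, $u\in H^1(H^{k+1})$ and $d\in W^{2,\infty}(H^{k+1})\cap H^3(L^2(\Sigma))$.

Their constants are uniform as the Lamé parameter $\lambda\to\infty$. They depend on the other parameters and, through Gronwall's lemma, on $T$.

The strongest later results I know are the following.

* Boon, Hornkjøl, Kuchta, Mardal and Ruiz-Baier [2] prove a fully parameter-robust isomorphism theorem for **one time step** of the spatially continuous problem.
* Kreuzer and Zanotti [3] prove robust two-sided space-time estimates and quasi-optimality for the **Biot system alone**.
* Lavagnino, Lee and Webster [4] construct finite-energy weak solutions of the coupled system in a periodic box, allowing zero storage. They leave **uniqueness** to later work.
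* Cesmelioglu, Lee and Rhebergen [5] prove locking-free error bounds for an HDG method. Alshehri, Cai and Shen [6] obtain $O(h^k+\tau^2)$ for BDF2, including fluid inertia, with robustness in $\lambda$, the Biot–Willis coefficient and the storage coefficient.

This paper proves the following. All constants are independent of every material parameter and of $T$.

1. **Two-sided space-time well-posedness** of the coupled evolution problem (Theorem 1). It covers all finite-energy initial data and settles the uniqueness question of [4].
2. **Quasi-optimality** with no additional regularity, under an interface inf-sup condition that is also necessary. We verify this condition for bubble-enriched elements on polyhedral interfaces (Theorem 2).
3. **An $O(h^k+\tau)$ bound for the unmodified scheme of [1]**, under less time regularity (Theorem 3).
4. **Time-discretisation errors of order up to six**, bounded by the data alone, with no compatibility conditions (Theorem 4).

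As in the theorems of [1], inertia is neglected.

Several tools are borrowed. For real frequencies, our norm is an intrinsic version of the one in [2]. Half-order time derivatives were used for parabolic quasi-optimality by Baiocchi and Brezzi [7]. The contour technique is Lubich's [8], the BDF starting corrections follow Jin, Li and Zhou [9], and normal face bubbles go back to Bernardi and Raugel [10].

## 2. Setting

### The model

Let $\Omega_F,\Omega_P$ be disjoint, bounded, connected Lipschitz polytopes in $\mathbb R^2$ or $\mathbb R^3$. Their interface $\Sigma$ consists of finitely many flat facets, and its normal $\mathbf n$ points into $\Omega_P$. As in [1],
$$\partial\Omega_F\setminus\Sigma=\Gamma_F^u\cup\Gamma_F^\sigma,\qquad \partial\Omega_P\setminus\Sigma=\Gamma_P^d\cup\Gamma_P^p$$
are partitions into polytopal pieces. All pieces except possibly $\Gamma_F^\sigma$ have positive measure.

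Let $V$, $W$ and $Q$ be the $H^1$ spaces of fluid velocities, displacements and pore pressures vanishing on $\Gamma_F^u$, $\Gamma_P^d$ and $\Gamma_P^p$, respectively. Put
$$X=V\times W,\qquad Y=L^2(\Omega_F)\times L^2(\Omega_P)\times Q .$$
The unknown is $U=(x,y)$. Here $x=(u,z)$ consists of the fluid velocity and the solid velocity $z=\partial_td$, and $y=(p_F,\varphi,p)$ consists of the fluid, total and pore pressures. Test functions are $x'=(v,w)$ and $y'=(q_F,\psi,q)$.

Write $[x]=(u-z)|_\Sigma$, and let "tan" denote the tangential part. Define
$$
\begin{aligned}
a_0(x,x')&=2\mu_f(\varepsilon u,\varepsilon v)+\beta\langle [x]_{\tan},[x']_{\tan}\rangle_\Sigma, &
a_1(x,x')&=2\mu_s(\varepsilon z,\varepsilon w),\\
c_0(y,y')&=K(\nabla p,\nabla q), &
c_1(y,y')&=C_0(p,q)+\lambda^{-1}(\alpha p-\varphi,\alpha q-\psi),
\end{aligned}
$$
$$b(x,y)=-(p_F,\operatorname{div}u)-(\varphi,\operatorname{div}z)+\langle p,[x]\cdot\mathbf n\rangle_\Sigma .$$
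We also regard $a_1$ as a form on $W$. The parameters are arbitrary constants with
$$\mu_f,\mu_s,K>0,\qquad \alpha,\beta,C_0\ge0,\qquad 0<\lambda\le\infty .$$
In [1], $K=\kappa/\mu_f$ and $\beta=\gamma\mu_f/\sqrt\kappa$.

Given loads $f_F,f_P,g$ and initial data $d_0,y_0$, the problem is
$$
\begin{aligned}
a_0(x,x')+a_1(d,w)+b(x',y)&=f_F(v)+f_P(w),\\
-b(x,y')+c_0(y,y')+\partial_tc_1(y,y')&=g(q).
\end{aligned}\tag{1}
$$
This is the system analysed in [1], with the constraint $\operatorname{div}d=\lambda^{-1}(\alpha p-\varphi)$ differentiated in time. The two forms are equivalent when the initial data satisfy the constraint. The same holds after discretisation.

### Notation

For a nonnegative symmetric form $a$, let $|\cdot|_a$ be its seminorm. Let $|f|_{a'}$ be the least $C$ such that $|f(\cdot)|\le C|\cdot|_a$. We write $L^2(a)$, $L^1(a')$ and so on for the corresponding norms on $(0,T)$. The loads $f_F,f_P,g$ are always measured in $a_0',a_1',c_0'$, respectively, and we omit these subscripts.

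The symbols $\|\cdot\|$, $\|\cdot\|_m$ and $\|\cdot\|_\Sigma$ denote the $L^2$, $H^m$ and $L^2(\Sigma)$ norms, and $\|\cdot\|_{m,\Sigma}$ is the facetwise $H^m$ norm. Let $\|p_F\|_F$ be the $L^2$ norm if $|\Gamma_F^\sigma|>0$, and the $L^2/\mathbb R$ norm otherwise. Set
$$
\mathsf D(x,y)^2=|x|_{a_0}^2+|y|_{c_0}^2+\mu_f^{-1}\|p_F\|_F^2,\qquad
\mathsf E(d,y)^2=|d|_{a_1}^2+|y|_{c_1}^2+\mu_s^{-1}\|\varphi\|^2 .
$$
By the triangle inequality, $\mathsf E$ controls $(C_0+\alpha^2/(\lambda+\mu_s))^{1/2}\|p\|$.

*Finite-energy data* are $d_0\in W$ and $\varphi_0,p_0\in L^2(\Omega_P)$. For these we put $\mathsf E_0=|d_0|_{a_1}+|y_0|_{c_1}$.

The constant in $\lesssim$ depends only on the geometry, the shape regularity, the polynomial degrees and the constant $c_S$ below.

### Causal formulation and norms

A distribution on $\mathbb R$ is *causal* if it is supported in $[0,\infty)$. For a Hilbert space $H$, let $\mathcal A(H)$ consist of the causal $H$-valued distributions $\phi$ such that $e^{-\omega t}\phi$ is tempered for all $\omega>0$. The Laplace transform maps $\mathcal A(H)$ bijectively onto the holomorphic functions on $\operatorname{Re}s>0$ that are polynomially bounded on each half-plane $\operatorname{Re}s\ge\omega>0$ [11].

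Extend all forms complex-bilinearly, so that $|x|_a^2=a(x,\bar x)$. Define
$$
(\mathcal L(s)U)(U')=(a_0+s^{-1}a_1)(x,x')+b(x',y)-b(x,y')+(c_0+sc_1)(y,y').
$$
After extension by zero to $t<0$, problem (1) becomes
$$
\mathcal L(\partial_t)U=F:=\big(f_F+f_P-a_1(d_0,\cdot)\mathbf 1_{t>0},\ \ g+c_1(y_0,\cdot)\,\partial_t\mathbf 1_{t>0}\big),\qquad d=d_0+\partial_t^{-1}z. \tag{2}
$$
We take (2) as the definition of a solution.

For $r>0$ put
$$
|x|_r^2=|x|_{a_0}^2+r^{-1}|x|_{a_1}^2,\qquad B_r(y)=\sup_{0\ne x\in X}\frac{|b(x,y)|}{|x|_r},
$$
$$
N_r(U)^2=|x|_r^2+|y|_{c_0}^2+r|y|_{c_1}^2+B_r(y)^2 ,
$$
and let $N_r^*$ be the dual norm. For $\sigma\in\mathbb R$ and $\omega>0$ define
$$
\|U\|_{\sigma,\omega}^2=\frac1{2\pi}\int_{\operatorname{Re}s=\omega}|s|^{2\sigma}N_{|s|}(\hat U(s))^2\,|ds| .
$$
Define $\|F\|^*_{\sigma,\omega}$ in the same way, using $N^*_{|s|}$.

By Plancherel's theorem and (3) below,
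$$
\int e^{-2\omega t}\Big(\mathsf D(U)^2+\mathsf E\big(\partial_t^{1/2}(d-d_0,y)\big)^2\Big)dt\lesssim\|U\|_{0,\omega}^2 .
$$
The index $\sigma$ counts additional time derivatives. With $\omega=1/T$, the weight lies between $e^{-2}$ and $1$ on $(0,T)$.

### Finite elements

We use shape-regular simplicial meshes that match on $\Sigma$ and resolve the boundary partition. Let
$$X_h=V_h\times W_h\subset X,\qquad Y_h=Q_h^F\times Z_h\times Q_h\subset Y$$
be piecewise polynomial spaces. We assume that $V_h$ and $W_h$ contain the continuous piecewise linear fields in $V$ and $W$. We also assume Stokes stability with a Dirichlet condition on $\Sigma$:
$$
\sup_{v\in V_h,\ v|_\Sigma=0}\frac{(q_F,\operatorname{div}v)}{\|v\|_1}\ge c_S\|q_F\|_F,\qquad
\sup_{w\in W_h,\ w|_\Sigma=0}\frac{(\psi,\operatorname{div}w)}{\|w\|_1}\ge c_S\|\psi\| \tag{S}
$$
for $q_F\in Q_h^F$ and $\psi\in Z_h$. This is standard for Taylor–Hood and MINI elements, and for the continuous spaces [12].

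We take $h\le h_0$, where $h_0$ is independent of the parameters. Then there is a continuous piecewise linear field $\zeta_h$ on $\overline{\Omega_F\cup\Omega_P}$, vanishing on the outer boundary, with
$$(\zeta_h)_{\tan}=0\ \text{on }\Sigma,\qquad \int_\Sigma\zeta_h\cdot\mathbf n=1,\qquad\|\zeta_h\|_1\lesssim1 .$$
To construct it, interpolate a fixed smooth bump centred inside a facet, multiply by the normal of that facet, and normalise.

Let $B_{r,h}$ and $N_{r,h}$ be defined as above, with the supremum taken over $X_h$. Testing with $(v,0)$ and $(0,w)$ that vanish on $\Sigma$, we obtain from (S)
$$
\mathsf D(x,y)+r^{1/2}\,\mathsf E(z/s,y)\lesssim N_{r,h}(x,y),\qquad (x,y)\in X_h\times Y_h,\quad r=|s|. \tag{3}
$$
The same holds on $X\times Y$ with $N_r$.

If $|\Gamma_F^\sigma|=0$, the mean of $p_F$ is recovered by testing (1) with $(\zeta_h,0)$. This gives
$$\|p_F\|\lesssim\|p_F\|_F+\mu_f\|u\|_1+\|p\|_\Sigma+\|f_F\|_{V'}.$$
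The same bound, without $f_F$, holds for Galerkin errors.

## 3. Main results

**Theorem 1 (well-posedness).** Let $0<T\le\infty$.

(a) For every $F\in\mathcal A((X\times Y)')$ there is a unique $U\in\mathcal A(X\times Y)$ with $\mathcal L(\partial_t)U=F$. For all $\sigma\in\mathbb R$ and $\omega>0$,
$$\tfrac12\|F\|^*_{\sigma,\omega}\le\|U\|_{\sigma,\omega}\le6\|F\|^*_{\sigma,\omega},$$
where infinite values are allowed. A causal distribution that solves the homogeneous equation on $(-\infty,T)$ vanishes there.

(b) For all finite-energy data, the solution of (2) satisfies
$$
\|\mathsf D(U)\|_{L^2(0,T)}+\|\mathsf E(d,y)\|_{L^\infty(0,T)}\lesssim \mathsf E_0+\|f_F\|_{L^2}+\|g\|_{L^2}+|f_P(0)|+\|\partial_tf_P\|_{L^1}.
$$

(c) Suppose that $y_0\in Y$ and that the first equation of (1) holds at $t=0$ for some $x_0\in X$. This is the case for the data constructed in [1]. Then
$$
\begin{aligned}
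&\|x\|_{L^\infty(a_0)}+\|y\|_{L^\infty(c_0)}+\|\partial_td\|_{L^2(a_1)}+\|\partial_ty\|_{L^2(c_1)}\\
&\qquad\lesssim|x_0|_{a_0}+|y_0|_{c_0}+|g(0)|+\|\partial_tf_F\|_{L^1}+\|\partial_tg\|_{L^1}+\|\partial_tf_P\|_{L^2}.
\end{aligned}
$$

**Corollary.** The quasi-static weak solutions of [4, Definition 1 and Theorem 4.1] are unique, including when the storage coefficient is zero.

For the next theorem, let $U_h\in\mathcal A(X_h\times Y_h)$ solve $\mathcal L(\partial_t)U_h=F$ with test functions in $X_h\times Y_h$. Consider the *interface inf-sup condition*
$$B_r(y_h)\le C_I\,B_{r,h}(y_h)\qquad\text{for all } y_h\in Y_h,\ r>0, \tag{I}$$
with $C_I\ge1$.

**Theorem 2 (quasi-optimality).**

(a) If (I) holds, then for all $F$, $\sigma$ and $\omega$,
$$\|U-U_h\|_{\sigma,\omega}\le\Lambda\inf_{U_I\in\mathcal A(X_h\times Y_h)}\|U-U_I\|_{\sigma,\omega} \tag{4}$$
with $\Lambda=1+12C_I^2$.

(b) Suppose that $\bar\Sigma\cap\bar\Gamma_F^u=\bar\Sigma\cap\bar\Gamma_P^d$ and that $Q_h$ has degree at most $m$. Suppose also that, for every mesh face $e\subset\Sigma$, both $V_h$ and $W_h$ contain the normal bubbles $\mathsf b_e\pi\,\mathbf n_e$, $\pi\in\mathbb P_m(e)$. Then (I) holds with $C_I\lesssim1$.

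Here $\mathsf b_e$ is the product of the barycentric coordinates of the vertices of $e$. The polynomial $\pi$ is extended to the adjacent simplex as a homogeneous polynomial of degree $m$ in those coordinates.

(c) Conversely, fix the spaces and $\sigma,\omega,\mu_f,\mu_s,\beta$, and take $C_0=0$ and $\lambda=\infty$. If (4) holds with one constant $\Lambda$ for all $F$ and all $K>0$, then (I) holds at $r=\omega$ with $C_I=1+\Lambda$. For the elements of [1], namely Taylor–Hood with $\mathbb P_k$ pore pressure or MINI with $\mathbb P_1$ pore pressure, there are configurations in which no such $\Lambda$ exists.

Adding the bubbles preserves (S), so every pair satisfying (S) can be enriched as in (b). The next theorem shows that enrichment is not needed for the convergence rate.

Let $k\ge1$. Assume that $V_h,W_h,Q_h$ contain the continuous $\mathbb P_k$ functions satisfying the boundary conditions. Assume that the $L^2$ projections $P$ onto $Q_h^F$ and $Z_h$ satisfy $\|\phi-P\phi\|\lesssim h^k\|\phi\|_k$. Put
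$$
\begin{aligned}
\mathcal R(U)={}&\mu_f^{1/2}\|u\|_{k+1}+\mu_f^{-1/2}\|p_F\|_k+K^{1/2}\|p\|_{k+1}\\
&+h^{1/2}\Big(\beta^{1/2}\|[x]_{\tan}\|_{k+\frac12,\Sigma}+K^{-1/2}\|[x]\cdot\mathbf n\|_{k+\frac12,\Sigma}+\mu_f^{-1/2}\|p\|_{k+\frac12,\Sigma}\Big),\\
\mathcal P(y)={}&(\mu_s^{-1}+\lambda^{-1})^{1/2}\|\varphi\|_k+h(C_0+\alpha^2/\lambda)^{1/2}\|p\|_{k+1}+h^{1/2}\mu_s^{-1/2}\|p\|_{k+\frac12,\Sigma}.
\end{aligned}
$$
Let $t_n=n\tau\le T$. The scheme of [1] imposes (1) at $t_n$ on $X_h\times Y_h$, with backward differences in place of $\partial_t$.

**Theorem 3 (the scheme of [1]).** Suppose that (1) holds pointwise in time and that the right side below is finite. For any discrete initial data,
$$
\begin{aligned}
&\max_{n\ge1}\mathsf E\big(d(t_n)-d_h^n,\,y(t_n)-y_h^n\big)+\Big(\tau\sum_{n\ge1}\mathsf D(U(t_n)-U_h^n)^2\Big)^{1/2}\\
&\lesssim|d(0)-d_h^0|_{a_1}+|y(0)-y_h^0|_{c_1}+\tau\big(\|\partial_t^2d\|_{L^1(a_1)}+\|\partial_t^2y\|_{L^1(c_1)}\big)\\
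&\quad+h^k\Big[\Big(\tau\sum_{n\ge1}\mathcal R(U(t_n))^2\Big)^{1/2}+\tau\sum_{n\ge1}\mu_s^{1/2}\|\partial_td(t_n)\|_{k+1}+\mathcal P(y(0))+\int_0^T\mathcal P(\partial_ty)\,dt\Big].
\end{aligned}
$$
The semidiscrete scheme satisfies the same bound, with integrals in place of sums and without the $O(\tau)$ term. One can choose initial data that satisfy the discrete constraint and have initial error $\lesssim h^k\big(\mu_s^{1/2}\|d(0)\|_{k+1}+\mathcal P(y(0))\big)$.

The weights $K^{-1/2}$ and $\beta^{1/2}$ cause no loss. The jump $[x]\cdot\mathbf n$ is the Darcy flux, so without gravity $K^{-1/2}[x]\cdot\mathbf n=-K^{1/2}\partial_{\mathbf n}p$. Likewise $-\beta[x]_{\tan}$ is the shear stress, so the $\beta$ term is the geometric mean of the norms of the slip and the shear stress. The Sobolev norms of the exact solution may themselves depend on the parameters, and we make no claim about that.

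For the last theorem, fix $1\le\ell\le6$ and let $\delta(\zeta)=\sum_{i=1}^\ell(1-\zeta)^i/i$. On sequences vanishing for $n\le0$, let $\partial_\tau$ be the BDF operator with generating function $\delta(\zeta)/\tau$. Sample a function $\phi$ on $[0,T]$ by
$$\phi^n=\phi(t_n)+\sum_{j=0}^{\ell-2}\gamma_{j,n}\tau^j\phi^{(j)}(0),\qquad n\ge1. \tag{5}$$
The numbers $\gamma_{j,n}$ vanish for $n\ge\ell$ and are determined by
$$\sum_{n\ge1}\big(n^j/j!+\gamma_{j,n}\big)e^{-nw}=w^{-j-1}+O(w^{\ell-1})\qquad(w\to0). \tag{6}$$
The BDF scheme is (2) on $X_h\times Y_h$, with $\partial_t$ replaced by $\partial_\tau$ and with $f_F,f_P,g,\mathbf 1_{t>0}$ sampled by (5). For $\ell=1$ it is the scheme of [1].

**Theorem 4 (nonsmooth data).** Take any finite-energy initial data and loads of class $C^{\ell+1}$ in time. Let $(e_x^n,e_d^n,e_y^n)$ be the difference at $t_n$ between the semidiscrete and the BDF solutions with these data. Then, for all $\tau>0$ and $n\ge1$,
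$$
\mathsf E(e_d^n,e_y^n)+t_n^{1/2}\mathsf D(e_x^n,e_y^n)\lesssim\Big(\frac{\tau}{t_n}\Big)^{\ell}\Big[\mathsf E_0+\sum_{j=0}^{\ell+1}t_n^j\max_{[0,t_n]}\Big(|f_P^{(j)}|+t_n^{1/2}\big(|f_F^{(j)}|+|g^{(j)}|\big)\Big)\Big].
$$
Condition (I) is not needed. The result also holds without spatial discretisation.

## 4. Two abstract lemmas and the proof of Theorem 1

In the two lemmas, $X$ and $Y$ are arbitrary Hilbert spaces, all forms are bounded and real, and $a_0,a_1,c_0,c_1$ are symmetric and nonnegative. In particular, the lemmas allow variable coefficients with no change in the constants.

**Lemma 1.** Assume that $N_1$ is equivalent to the norm of $X\times Y$. For $s=re^{i\theta}$ with $r>0$ and $|\theta|<\pi$, the operator $\mathcal L(s)$ is invertible, and
$$\tfrac12N_r^*(\mathcal L(s)U)\le N_r(U)\le\frac4{\cos(\theta/2)}N_r^*(\mathcal L(s)U).$$

*Proof.* Put $|y|_c^2=|y|_{c_0}^2+r|y|_{c_1}^2$. By Cauchy–Schwarz,
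$$|(\mathcal L(s)U)(U')|\le|x|_r|x'|_r+B_r(y)|x'|_r+|x|_rB_r(y')+|y|_c|y'|_c\le2N_r(U)N_r(U').$$
This is the first inequality.

Let $F=(f,g)=\mathcal L(s)U$. Test with $(\bar x,0)$, and add the complex conjugate of the equation tested with $(0,\bar y)$. The $b$ terms cancel, leaving
$$|x|_{a_0}^2+|y|_{c_0}^2+e^{-i\theta}\big(r^{-1}|x|_{a_1}^2+r|y|_{c_1}^2\big)=f(\bar x)+\overline{g(\bar y)}.$$
The elastic and storage terms carry the same phase, and this is what makes the estimate uniform. Multiply by $e^{i\theta/2}$ and take real parts:
$$\cos(\theta/2)\,\big(|x|_r^2+|y|_c^2\big)\le N_r^*(F)N_r(U).$$
The equation tested with $(x',0)$ gives $B_r(y)\le|x|_r+N_r^*(F)$. Hence
$$N_r(U)^2\le\frac3{\cos(\theta/2)}N_r^*(F)N_r(U)+2N_r^*(F)^2 .$$
The second inequality follows because $(3+\sqrt{17})/2<4$.

The norms $N_r$ and $N_1$ agree up to a factor $\max(r,1/r)^{1/2}$. So $\mathcal L(s)$ is injective and has closed range. With $J(x,y)=(x,-y)$ we have $(\mathcal L(s)U)(U')=(\mathcal L(s)JU')(JU)$. The transpose is therefore injective too, and $\mathcal L(s)$ is onto. ∎

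In the next lemma, $\partial$ is either $\partial_t$ acting on causal distributions on $(-\infty,T)$, or the backward difference quotient acting on sequences that vanish for $n\le0$. In the second case, integrals mean $\tau\sum_n$. The total variation $\operatorname{Var}$ includes the initial jump from zero.

**Lemma 2.** Suppose that the real pair $(x,y)$ satisfies $\mathcal L(\partial)(x,y)=(f_0+f_1,\ g_0+\partial g_1)$. Put $\xi=\partial^{-1}x$ and
$$R=\|f_0\|_{L^2(a_0')}+\|g_0\|_{L^2(c_0')}+\operatorname{Var}_{a_1'}f_1+\operatorname{Var}_{c_1'}g_1 .$$
Then
$$M^2:=\int_0^T\big(|x|_{a_0}^2+|y|_{c_0}^2\big)+\operatorname*{ess\,sup}_{t\le T}\big(|\xi|_{a_1}^2+|y|_{c_1}^2\big)\le36R^2 .$$

*Proof.* First consider sequences or smooth functions on a compact time interval, so that $M<\infty$. Test with $(x,y)$. The $b$ terms cancel, and
$$a_1(\xi,\partial\xi)\ge\tfrac12\partial|\xi|_{a_1}^2,\qquad c_1(\partial y,y)\ge\tfrac12\partial|y|_{c_1}^2.$$
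Integration or summation by parts gives $|\int_0^tf_1(\partial\xi)|\le2M\operatorname{Var}f_1$. The other three data terms are bounded directly. Thus, for each $t$,
$$\int_0^t\big(|x|_{a_0}^2+|y|_{c_0}^2\big)+\tfrac12\big(|\xi(t)|_{a_1}^2+|y(t)|_{c_1}^2\big)\le2RM .$$
Hence $M^2\le6RM$.

For distributions, convolve with a nonnegative mollifier supported in $(0,\epsilon)$. This preserves causality and the equation, and it does not increase $R$. Each seminorm is the Hilbert norm of a bounded linear image. The bound therefore passes to the limit $\epsilon\to0$ by weak and weak-* lower semicontinuity. ∎

**Proof of Theorem 1.**

(a) For fixed parameters, $N_1$ is equivalent to the norm of $X\times Y$. This follows from the Korn, Poincaré and trace inequalities, together with $\operatorname{div}V=L^2(\Omega_F)$ and $\operatorname{div}W=L^2(\Omega_P)$. The constants of this equivalence do not enter the bounds of Lemma 1.

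By that lemma, $\mathcal L(s)^{-1}$ is holomorphic and polynomially bounded on each half-plane $\operatorname{Re}s\ge\omega>0$. So $\hat U=\mathcal L(s)^{-1}\hat F$ defines the unique solution. Since $4/\cos(\pi/4)<6$, integrating Lemma 1 along $\operatorname{Re}s=\omega$ gives both bounds.

Now let a causal $U$ solve the homogeneous equation on $(-\infty,T)$, and let $0<T'<T$. Choose a smooth $\chi$ that equals $1$ on $(-\infty,T']$ and vanishes beyond some $T''<T$. Then $\chi U$ has compact support, so it lies in $\mathcal A$. The distribution $\mathcal L(\partial_t)(\chi U)$ vanishes on $(-\infty,T')$, so it is the delay by $T'$ of an element of $\mathcal A$. By translation invariance and uniqueness, the same is true of $\chi U$. Hence $U=0$ on $(-\infty,T')$.

(b) By (a), the way the loads are extended beyond $T$ is irrelevant. Apply Lemma 2 with the following data for $t>0$:
$$f_0=f_F,\qquad f_1=f_P-a_1(d_0,\cdot),\qquad g_0=g,\qquad g_1=c_1(y_0,\cdot).$$
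For the two remaining pressure terms, test (1) with fields vanishing on $\Sigma$ and use the continuous form of (S):
$$\mu_f^{-1/2}\|p_F\|_F\lesssim|x|_{a_0}+|f_F|,\qquad\mu_s^{-1/2}\|\varphi\|\lesssim|d|_{a_1}+|f_P| .$$

(c) Put $\tilde y=y-y_0\mathbf 1_{t>0}$. By the compatibility assumption, $(x,\tilde y)$ satisfies the equation of Lemma 2 with
$$f_0=f_F-f_F(0)+a_0(x_0,\cdot),\quad f_1=f_P-f_P(0),\quad g_0=g-c_0(y_0,\cdot),\quad g_1=0 .$$
Set $x^\sharp=\partial_t\tilde y$ and $y^\sharp=x$. The second equation, and the time derivative of the first, read
$$
\begin{aligned}
c_1(x^\sharp,y')+c_0(\partial_t^{-1}x^\sharp,y')-b(y^\sharp,y')&=g_0(y'),\\
b(x',x^\sharp)+a_1(y^\sharp,x')+a_0(\partial_ty^\sharp,x')&=(\partial_tf_1+\partial_tf_0)(x').
\end{aligned}
$$
This is a system of the same type on $Y\times X$. The forms $(a_0,a_1,c_0,c_1)$ are replaced by $(c_1,c_0,a_1,a_0)$, the coupling form by $(y,x)\mapsto-b(x,y)$, and the data $(f_0,f_1,g_0,g_1)$ by $(0,g_0,\partial_tf_1,f_0)$. Lemma 2 for this system is the claim. ∎

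**Proof of the Corollary.** Use the laterally periodic spaces of [4]. Take $X$ to be the product of the divergence-free velocities and the displacements, and $Y$ to be the pore-pressure space. Keep $a_0$ and $c_0$, let $a_1$ be the full elasticity form, and set
$$c_1(p,q)=C_0(p,q),\qquad b(x,p)=-\alpha(p,\operatorname{div}z)+\langle p,[x]\cdot\mathbf n\rangle_\Sigma .$$
The Korn and Poincaré inequalities give the hypothesis of Lemma 1, so the proof of Theorem 1(a) applies.

Extend the difference of two weak solutions by zero to $t<0$, and let $z$ be the distributional time derivative of its displacement. The test functions in [4] need not vanish at $t=0$. Their weak formulation therefore says that $\mathcal L(\partial_t)U=0$ on $(-\infty,T)$. Hence $U=0$, and the displacement $\partial_t^{-1}z$ vanishes too. ∎

Lemma 1 also applies to $X_h\times Y_h$ with $N_{r,h}$. Indeed, $N_{1,h}(x,y)=0$ gives $x=0$ and $p=0$. Then (S) gives $\varphi=0$ and $\|p_F\|_F=0$, and testing with $(\zeta_h,0)$ gives $p_F=0$. All the discrete problems of Section 3 are therefore uniquely solvable.

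## 5. Proof of Theorem 2

We first record a consequence of (S). Let $v\in V$ satisfy $\int_\Sigma v\cdot\mathbf n=0$. If $|\Gamma_F^\sigma|=0$, then $\int\operatorname{div}v=0$. So in all cases $|(q_F,\operatorname{div}v)|\lesssim\|v\|_1\|q_F\|_F$. By (S), there is a linear map $R_h$ on such $v$, with values in $V_h$, satisfying
$$R_hv|_\Sigma=0,\qquad\|R_hv\|_1\lesssim\|v\|_1,\qquad(\operatorname{div}(v-R_hv),q_F)=0\quad\forall q_F\in Q_h^F. \tag{7}$$
The same holds for $W$, $W_h$ and $Z_h$. We use the same symbols for operators on the two subdomains.

**(a)** Condition (I) gives $N_r\le C_IN_{r,h}$ on $X_h\times Y_h$. Let $\operatorname{Re}s>0$ and $r=|s|$. Lemma 1 and Galerkin orthogonality give
$$
N_r(\hat U_h-\hat U_I)\le6C_I\sup_{U'\in X_h\times Y_h}\frac{|(\mathcal L(s)(\hat U-\hat U_I))(U')|}{N_{r,h}(U')}\le12C_I^2\,N_r(\hat U-\hat U_I).
$$
Apply the triangle inequality and integrate.

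**(b)** We construct $\Pi:X\to X_h$ such that
$$b(x-\Pi x,y_h)=0\quad\forall y_h\in Y_h,\qquad|\Pi x|_{a_0}\lesssim|x|_{a_0},\qquad|\Pi x|_{a_1}\lesssim|x|_{a_1}. \tag{8}$$
Then $|b(x,y_h)|\le|\Pi x|_rB_{r,h}(y_h)\lesssim|x|_rB_{r,h}(y_h)$ for every $r$, which is (I).

The difficulty is uniformity in $\beta$. The tangential jump of $\Pi x$ must be controlled by the tangential jump of $x$ alone, including at edges and corners of $\Sigma$.

*Step 1: a quasi-interpolant.* For an interface face $e$, let $P_e$ be the tangential projector and $v_e$ the mean of $v$ over $e$. For a vertex $a\in\bar\Sigma$, let $\mathcal E_a$ be the set of interface faces containing $a$. Define a continuous piecewise linear field $J_hv$ by the following vertex values.

* At a vertex on the closed Dirichlet boundary, $J_hv(a)=0$.
* At any other vertex outside $\bar\Sigma$, $J_hv(a)$ is the mean of $v$ over an adjacent simplex.
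* At any other vertex of $\bar\Sigma$ where the faces in $\mathcal E_a$ are coplanar, $J_hv(a)$ is the average of the $v_e$, $e\in\mathcal E_a$.
* At the remaining vertices,
$$J_hv(a)=\Big(\sum_{e\in\mathcal E_a}P_e\Big)^{-1}\sum_{e\in\mathcal E_a}P_ev_e .$$

The inverse in the last case is uniformly bounded. Indeed, $P_e+P_{e'}\ge(1-|\mathbf n_e\cdot\mathbf n_{e'}|)\,\mathrm{Id}$, and $\Sigma$ has finitely many facets.

Each of the last three rules reproduces constant vectors and is a bounded combination of local means. At a Dirichlet vertex, $v$ vanishes on an adjacent face. The scaled trace and Poincaré–Friedrichs inequalities on vertex patches therefore give, as in [13],
$$\|J_hv\|_1^2+\sum_{e\subset\Sigma}h_e^{-1}\|v-J_hv\|_{L^2(e)}^2\lesssim\|v\|_1^2. \tag{9}$$

By the assumption on the Dirichlet boundaries, the rules on $\bar\Sigma$ are the same on both sides. Hence the jump of $J_hx$ is obtained by applying these rules to $[x]$. For a vertex $a$ of $e$, each rule makes $P_e[J_hx](a)$ a bounded combination of the tangential means $P_{e'}[x]_{e'}$, $e'\in\mathcal E_a$. Shape regularity then gives
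$$\|[J_hx]_{\tan}\|_\Sigma\lesssim\|[x]_{\tan}\|_\Sigma. \tag{10}$$

*Step 2: normal moments.* On each face $e\subset\Sigma$, define $\pi_e\in\mathbb P_m(e)$ by
$$\int_e\mathsf b_e\pi_e\,q=\int_e(v-J_hv)\cdot\mathbf n\;q\qquad\forall q\in\mathbb P_m(e).$$
Put $\tilde J_hv=J_hv+\sum_e\mathsf b_e\pi_e\mathbf n_e$. By scaling,
$$\|\mathsf b_e\pi_e\|_1^2\lesssim h_e^{-1}\|v-J_hv\|_{L^2(e)}^2,$$
so (9) gives $\|\tilde J_hv\|_1\lesssim\|v\|_1$. Each bubble is normal on its own face and vanishes on all other faces. Thus (10) also holds for $\tilde J_h$, and $(v-\tilde J_hv)\cdot\mathbf n$ is orthogonal to $\mathbb P_m(e)$ on every $e\subset\Sigma$.

*Step 3: divergence.* Set $\Pi v=\tilde J_hv+R_h(v-\tilde J_hv)$ on each subdomain. This does not change the traces on $\Sigma$. Now (8) follows from (7), Steps 1 and 2, and Korn's inequality.

**(c)** Fix $x\in X$ and take $\hat U(s)=s^{-N}(x,0)$. Then $\hat U_h(s)=s^{-N}G(s)$, where $G$ is continuous, polynomially bounded on $\operatorname{Re}s=\omega$, and independent of $N$. Taking $U_I=0$ in (4) gives $\|U_h\|_{\sigma,\omega}\le(1+\Lambda)\|U\|_{\sigma,\omega}$.

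As $N\to\infty$, the normalised measures $|s|^{2\sigma-2N}|ds|$ concentrate at $s=\omega$. Therefore $(x_h,y_h):=G(\omega)$ satisfies
$$N_\omega(x_h,y_h)\le(1+\Lambda)|x|_\omega .$$
Since $c_1=0$, the second Galerkin equation reads $b(x,y')=b(x_h,y')-c_0(y_h,y')$ for $y'=(q_F,\psi,q)\in Y_h$. Hence
$$|b(x,y')|\le(1+\Lambda)\,|x|_\omega\big(B_{\omega,h}(y')^2+K\|\nabla q\|^2\big)^{1/2}.$$
Neither $|x|_\omega$ nor $B_{\omega,h}$ depends on $K$. Letting $K\to0$ gives (I) at $r=\omega$.

For the last assertion, work in two dimensions. Take a straight interface with $L$ mesh edges, whose endpoints are clamped on both sides and lie outside $\bar\Gamma_P^p$. The traces of $Q_h$ form a space of dimension $kL+1$. The normal traces of $V_h$ and $W_h$ lie in one common subspace of dimension $kL-1$. So some $q\in Q_h$ has a nonzero trace orthogonal to all these normal traces. Then $B_{\omega,h}(0,0,q)=0<B_\omega(0,0,q)$, and (I) fails. ∎

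## 6. Proof of Theorem 3

*Step 1: an interpolant that keeps normal and tangential jumps separate.* Let $I_L$ be the $\mathbb P_k$ Lagrange interpolant. On each subdomain put
$$
m(v)=\int_\Sigma(v-I_Lv)\cdot\mathbf n,\qquad Iv=I_Lv+m(v)\zeta_h+R_h\big(v-I_Lv-m(v)\zeta_h\big).
$$
The argument of $R_h$ has zero flux through $\Sigma$. By (7), $\|v-Iv\|_1\lesssim h^k\|v\|_{k+1}$, and $\operatorname{div}(v-Iv)$ is orthogonal to the corresponding discrete pressure space.

Set $Iy=(Pp_F,P\varphi,I_Lp)$ and $\rho=U-IU$. We label the components of $\rho$ by the corresponding unknowns. The meshes match and the same $\zeta_h$ is used on both sides, so
$$[\rho_x]=(1-I_L)[x]-\Big(\int_\Sigma(1-I_L)[x]\cdot\mathbf n\Big)\zeta_h .$$
On each flat face, $I_L$ commutes with taking normal and tangential parts. Also $(\zeta_h)_{\tan}=0$. The standard estimate $\|(1-I_L)\phi\|_\Sigma\lesssim h^{k+1/2}\|\phi\|_{k+1/2,\Sigma}$ [14] gives
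$$
\|[\rho_x]_{\tan}\|_\Sigma\lesssim h^{k+\frac12}\|[x]_{\tan}\|_{k+\frac12,\Sigma},\qquad
\|[\rho_x]\cdot\mathbf n\|_\Sigma\lesssim h^{k+\frac12}\|[x]\cdot\mathbf n\|_{k+\frac12,\Sigma}. \tag{11}
$$

*Step 2: the error equation.* For $n\ge1$ define
$$
\theta^n=U_h^n-IU(t_n),\qquad
\eta^n=d_h^0+\tau\sum_{i=1}^nIz(t_i)-d(t_n),\qquad
\chi^n=y_h^0+\tau\sum_{i=1}^n\partial_ty(t_i)-Iy(t_n).
$$
Set all three to zero for $n\le0$. With $\partial$ the backward difference quotient, we have, for every $n\ge1$ including $n=1$,
$$d_h^n-d(t_n)=(\partial^{-1}\theta_z)^n+\eta^n,\qquad \frac{y_h^n-y_h^{n-1}}\tau-\partial_ty(t_n)=\partial\theta_y^n-\partial\chi^n .$$
Subtract (1) at $t_n$ from the scheme. On $X_h\times Y_h$ this gives $\mathcal L(\partial)\theta=(f_0+f_1,\,g_0+\partial g_1)$, where
$$
\begin{aligned}
f_0(x')&=a_0(\rho_x,x')-(\rho_{p_F},\operatorname{div}v)+\langle\rho_p,v\cdot\mathbf n\rangle_\Sigma,\\
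f_1(x')&=-a_1(\eta,w)-(\rho_\varphi,\operatorname{div}w)-\langle\rho_p,w\cdot\mathbf n\rangle_\Sigma,\\
g_0(y')&=c_0(\rho_y,y')-\langle q,[\rho_x]\cdot\mathbf n\rangle_\Sigma,\\
g_1(y')&=c_1(\chi,y').
\end{aligned}
$$
The two divergence terms of $b(\rho_x,y')$ are absent by Step 1.

*Step 3: bounds on the data.* By (11) and the Korn, Poincaré and trace inequalities,
$$|f_0|_{a_0'}+|g_0|_{c_0'}+\mathsf D(\rho)+\mu_f^{-1/2}\|\rho_{p_F}\|\lesssim h^k\mathcal R(U),$$
$$\mu_s^{-1/2}\big(\|\rho_\varphi\|+\|\rho_p\|_\Sigma\big)+|\rho_y|_{c_1}\lesssim h^k\mathcal P(y).$$
Since $I$ is linear and independent of time, the second bound also holds for time derivatives.

Put $r_i(\phi)=\tau\phi(t_i)-\int_{t_{i-1}}^{t_i}\phi$. In any seminorm, $\sum_i|r_i(\phi)|\le\tau\int_0^T|\partial_t\phi|$. Moreover,
$$
\eta^n=d_h^0-d(0)+\sum_{i\le n}\big(r_i(z)-\tau\rho_z(t_i)\big),\qquad
\chi^n=y_h^0-y(0)+\rho_y(t_n)+\sum_{i\le n}r_i(\partial_ty).
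$$
It follows that $\operatorname{Var}_{a_1}\eta$, $\operatorname{Var}_{a_1'}f_1$ and $\operatorname{Var}_{c_1'}g_1$ are all $\lesssim$ the right side of the theorem. Lemma 2 and the triangle inequality now bound the $a_0,a_1,c_0,c_1$ parts of the error.

*Step 4: the remaining pressures.* Test the first error equation with fields vanishing on $\Sigma$, and use (S). At each $t_n$ this gives
$$
\|p_F-p_{F,h}\|_F\lesssim\mu_f\|\varepsilon(u-u_h)\|+\|\rho_{p_F}\|,\qquad
\|\varphi-\varphi_h\|\lesssim\mu_s\|\varepsilon(d-d_h)\|+\|\rho_\varphi\|.
$$
This completes the error bound. In the semidiscrete case the proof is the same, with integrals in place of sums and $r_i=0$.

*Step 5: initial data.* Take
$$d_h^0=Id(0),\qquad p_h^0=I_Lp(0),\qquad\varphi_h^0=P\big(\varphi(0)-\alpha\rho_p(0)\big).$$
Then $\alpha p_h^0-\varphi_h^0$ and $\operatorname{div}d_h^0$ have the same moments against $Z_h$ as their exact counterparts. So the discrete constraint follows from the exact one. The error in $\alpha p-\varphi$ equals $(1-P)(\alpha\rho_p(0)-\varphi(0))$, which gives the stated bound. ∎

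## 7. Proof of Theorem 4

In this section $w$ is a complex variable. We use the following classical properties of BDF methods with $\ell\le6$ [8, 15]:

* $\delta(e^{-w})=w+O(w^{\ell+1})$ as $w\to0$;
* there is $\alpha_\ell>0$ such that $\delta(\zeta)\ne0$ and $|\arg\delta(\zeta)|\le\pi-\alpha_\ell$ whenever $|\zeta|\le1$ and $\zeta\ne1$.

Consequently there are angles $\pi/2<\theta_0<\theta_1<\pi$ with the following property. On
$$\mathcal S=\{w\ne0:\ |\arg w|\le\theta_0,\ |\operatorname{Im}w|\le\pi,\ \operatorname{Re}w\le2\}$$
we have $|\arg\delta(e^{-w})|\le\theta_1$, and $|\delta(e^{-w})|$ is comparable to $|w|$. Near $0$ this follows from the first property. Away from $0$ it follows from the second by compactness, if $\theta_0$ is close enough to $\pi/2$.

For $j\ge0$, $0\le\vartheta<1$ and $\operatorname{Re}w>0$,
$$
\sum_{n\ge1}\frac{(n-\vartheta)^j}{j!}e^{-(n-\vartheta)w}=\frac{(-\partial_w)^j}{j!}\,\frac{e^{-(1-\vartheta)w}}{1-e^{-w}}=w^{-j-1}+H_{j,\vartheta}(w). \tag{12}
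$$
Here $H_{j,\vartheta}$ is holomorphic for $|\operatorname{Im}w|<2\pi$, and it is bounded on $\mathcal S$ uniformly in $\vartheta$. In particular, (6) is a Vandermonde system for $\gamma_{j,1},\dots,\gamma_{j,\ell-1}$, so these numbers are well defined.

**Lemma 3.** Let $G$ be an operator-valued holomorphic function on $\mathbb C\setminus(-\infty,0]$. Suppose that $\|G(s)\|\le M|s|^{-\nu}$ for $|\arg s|\le\theta_1$, where $\nu\in\{-\frac12,0,\frac12\}$. If $\phi\in C^{\ell+1}$ is sampled by (5), then
$$
\|(G(\partial_\tau)\phi)^n-(G(\partial_t)\phi)(t_n)\|\le CM\,n^{-\ell}\,t_n^\nu\sum_{j=0}^{\ell+1}t_n^j\max_{[0,t_n]}\|\phi^{(j)}\|,
$$
where $C$ depends only on $\ell$.

*Proof.* First take $\phi(t)=\phi_*(t-\vartheta\tau)_+^j/j!$ with $\|\phi_*\|=1$. We consider two cases: $0\le j\le\ell$ with $\vartheta=0$, and $j=\ell$ with $0<\vartheta<1$. We claim that the error is at most
$$CM\tau^{j+\nu}n^{j+\nu-\ell}. \tag{13}$$

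By (6) when $j\le\ell-2$, and by (12) otherwise,
$$\sum_n\phi^ne^{-nw}=\tau^je^{-\vartheta w}\Phi(w)\phi_*,\qquad\Phi(w)=w^{-j-1}\big(1+O(|w|^\ell)\big)\quad\text{on }\mathcal S .$$
The left side is continued analytically as a rational function of $e^{-w}$.

Let $\Gamma$ consist of the arc $|w|=1/n$, $|\arg w|\le\theta_0$, and the rays $\arg w=\pm\theta_0$, $|w|\ge1/n$, oriented upwards. Let $\Gamma_\pi$ be its part with $|\operatorname{Im}w|\le\pi$. Then
$$
\begin{aligned}
(G(\partial_t)\phi)(t_n)&=\frac{\tau^j}{2\pi i}\int_\Gamma e^{(n-\vartheta)w}\,G(w/\tau)\,w^{-j-1}\phi_*\,dw,\\
(G(\partial_\tau)\phi)^n&=\frac{\tau^j}{2\pi i}\int_{\Gamma_\pi}e^{(n-\vartheta)w}\,G\big(\delta(e^{-w})/\tau\big)\,\Phi(w)\phi_*\,dw .
\end{aligned}
$$
The first formula is Laplace inversion. The second is Cauchy's coefficient formula on the segment from $2-i\pi$ to $2+i\pi$, deformed within $\mathcal S$. The two horizontal pieces cancel because the integrand is $2\pi i$-periodic.

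On $\mathcal S$ we have
$$\|G(\delta(e^{-w})/\tau)-G(w/\tau)\|\le CM\tau^\nu|w|^{\ell-\nu}.$$
For small $|w|$ this follows from Cauchy's estimate for $G'$. Elsewhere it follows from the triangle inequality. On $\Gamma\setminus\Gamma_\pi$ we have $|w|^\ell\ge1$. The error is therefore at most
$$CM\tau^{j+\nu}\int_\Gamma e^{(n-\vartheta)\operatorname{Re}w}\,|w|^{\ell-j-1-\nu}\,|dw| .$$
If $n-\vartheta\ge n/2$, rescaling $w$ by $n$ gives (13).

Otherwise $n=1$ and $j=\ell$. The contribution of $\Gamma_\pi$ is then at most $CM\tau^{\ell+\nu}$. On $\Gamma\setminus\Gamma_\pi$, the original integrand, including the factor $\tau^j$, is at most $M\tau^{\ell+\nu}|w|^{-\ell-1-\nu}$. This is integrable because $\ell+\nu>0$. So (13) holds in this case too.

For general $\phi$, use Taylor's formula on $[0,t_n]$:
$$\phi(t)=\sum_{j=0}^\ell\frac{t^j}{j!}\phi^{(j)}(0)+\int_0^{t_n}\frac{(t-t')_+^\ell}{\ell!}\,\phi^{(\ell+1)}(t')\,dt'.$$
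By (13), the $j$-th polynomial term contributes at most $CMn^{-\ell}t_n^{j+\nu}\|\phi^{(j)}(0)\|$.

The integral term receives no correction in (5). Write $t'=(i+\vartheta)\tau$ with $0\le i<n$, and apply (13) with $n-i$ in place of $n$, using translation invariance. The contribution of the integral is at most
$$CM\tau^{\ell+\nu+1}\sum_{i=0}^{n-1}(n-i)^\nu\max\|\phi^{(\ell+1)}\|\le CMn^{-\ell}t_n^{\ell+1+\nu}\max\|\phi^{(\ell+1)}\|.\qquad∎$$

**Proof of Theorem 4.** Split the data of (2) into
$$\phi_D=(f_F,g),\qquad\phi_E=(f_1,g_1)=\big(f_P-a_1(d_0,\cdot),\ c_1(y_0,\cdot)\big).$$
Measure $\phi_D$ in $a_0'\times c_0'$ and $\phi_E$ in $a_1'\times c_1'$. Then $\hat F=\hat\phi_D+(\hat f_1,s\hat g_1)$. With $r=|s|$, the definition of $N_{r,h}$ gives
$$N_{r,h}^*(\hat F)\le\|\hat\phi_D\|+r^{1/2}\|\hat\phi_E\| .$$
By Lemma 1 on $X_h\times Y_h$ and by (3), for $|\arg s|\le\theta_1$,
$$\mathsf D(\hat x,\hat y)+r^{1/2}\,\mathsf E(\hat z/s,\hat y)\lesssim\|\hat\phi_D\|+r^{1/2}\|\hat\phi_E\| .$$
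The four maps from the data to the solution therefore satisfy the hypothesis of Lemma 3 with $M\lesssim1$ and the following exponents $\nu$.

| | output $(x,y)$ in $\mathsf D$ | output $(d-d_0,y)$ in $\mathsf E$ |
|---|---|---|
| input $\phi_D$ | $0$ | $1/2$ |
| input $\phi_E$ | $-1/2$ | $0$ |

The BDF solution is obtained from the same maps, with $\partial_t$ replaced by $\partial_\tau$ and the data sampled by (5). Finally, $\|\phi_E\|\le\mathsf E_0+|f_P|$, and $\phi_E^{(j)}=(f_P^{(j)},0)$ for $j\ge1$. Adding the four estimates from Lemma 3 proves the theorem. The argument is identical on $X\times Y$. ∎

## References

1. R. Ruiz-Baier, M. Taffetani, H. D. Westermeyer, I. Yotov, *The Biot–Stokes coupling using total pressure: formulation, analysis and application to interfacial flow in the eye*, Comput. Methods Appl. Mech. Engrg. 389 (2022); arXiv:2106.09191.
2. W. M. Boon, M. Hornkjøl, M. Kuchta, K.-A. Mardal, R. Ruiz-Baier, *Parameter-robust methods for the Biot–Stokes interfacial coupling without Lagrange multipliers*, J. Comput. Phys. 467 (2022), 111464.
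3. C. Kreuzer, P. Zanotti, *Inf-sup theory for the quasi-static Biot's equations in poroelasticity*, arXiv:2407.02932; *Inf-sup stable discretization of the quasi-static Biot's equations in poroelasticity*, arXiv:2407.02939.
4. P. Lavagnino, A. Lee, J. T. Webster, *Weak solutions and inertial limits for quasi-static filtrations*, arXiv:2605.15007.
5. A. Cesmelioglu, J. J. Lee, S. Rhebergen, *Hybridizable discontinuous Galerkin methods for the coupled Stokes–Biot problem*, arXiv:2207.12568.
6. T. Alshehri, M. Cai, X. Shen, *A second-order monolithic scheme for the coupled Stokes–Biot model using total pressure*, arXiv:2608.05501.
7. C. Baiocchi, F. Brezzi, *Optimal error estimates for linear parabolic problems under minimal regularity assumptions*, Calcolo 20 (1983).
8. C. Lubich, *Convolution quadrature and discretized operational calculus I*, Numer. Math. 52 (1988).
9. B. Jin, B. Li, Z. Zhou, *Correction of high-order BDF convolution quadrature for fractional evolution equations*, SIAM J. Sci. Comput. 39 (2017).
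10. C. Bernardi, G. Raugel, *Analysis of some finite elements for the Stokes problem*, Math. Comp. 44 (1985).
11. R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5, Springer, 1992, Chapter XVI.
12. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
13. L. R. Scott, S. Zhang, *Finite element interpolation of nonsmooth functions satisfying boundary conditions*, Math. Comp. 54 (1990).
14. T. Dupont, R. Scott, *Polynomial approximation of functions in Sobolev spaces*, Math. Comp. 34 (1980).
15. E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996, Section V.2.
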